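\documentclass{amsart}
\usepackage{amssymb,amsmath,amscd}

\newcommand{\lra}{\longrightarrow}
\newcommand{\xra}{\xrightarrow}
\newcommand{\dd}{\partial}
\newcommand{\hh}[1]{\operatorname{H}(#1)}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Image}{\operatorname{Im}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\height}{\operatorname{height}}
\newcommand{\prclass}[2]{\operatorname{proj\,class}_{#1}#2}
\newcommand{\flclass}[2]{\operatorname{flat\,class}_{#1}#2}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{classinequality}{Class Inequality}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
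\newtheorem{chunk}[theorem]{}

\theoremstyle{remark}
\newtheorem{step}{Step}

\numberwithin{equation}{theorem}

\begin{document}

\title[Class and connecting maps]
{Class of differential modules\\ and connecting maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The class of a differential module is the least length of a filtration
that has projective, or flat, factors and is lowered by the
differentiation. Avramov, Buchweitz, and Iyengar proved that it is at
least the height of the annihilator of the homology. We give a short proof
of their theorem, in a form that contains both its local and its relative
versions. Apart from the big Cohen-Macaulay module, which is also needed
in the original proof, it uses only short exact sequences of modules and
their connecting maps in homology.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The New Intersection Theorem says that over a local ring of dimension $d$
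a finite free complex with non-zero homology of finite length has length
at least $d$. Carlsson \cite{Ca}, studying free actions of elementary
abelian $2$-groups, found a similar bound for differential graded modules
over polynomial rings. Avramov, Buchweitz, and Iyengar \cite{ABI}
discovered that such bounds do not depend on a grading. They considered a
module $F$ with a square-zero endomorphism $\delta$ and a \emph{flag}
\[
0=F^{-1}\subseteq F^0\subseteq\cdots\subseteq F^l=F
\quad\text{with}\quad \delta(F^n)\subseteq F^{n-1}\,.
\]
The least length $l$ of a flag with projective factors $F^n/F^{n-1}$ is the
\emph{projective class} of $F$; flat factors define the \emph{flat class}.
The purpose of this paper is to give a short, elementary proof of their
main theorem, in the following form.

\begin{classinequality}
Let $R\to S$ be a homomorphism of commutative noetherian rings, $F$ a
differential $R$-module, and $D$ a retract of $F$ whose homology $\hh D$
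is finitely generated. If the ideal $I=\Ann_R\hh D$ satisfies $IS\ne S$,
then
\[
\prclass RF\ge\flclass RF\ge\height(IS)\,.
\]
\end{classinequality}

The inequality that carries this name in \cite{ABI} is the case where
$S=R$ contains a field and $D=F$ is finitely generated. The sharper results
behind it, \cite[Thms.\ 3.1 and 4.1]{ABI}, are both contained in
Theorem~\ref{main} below. Like them, that theorem assumes a big
Cohen-Macaulay module. Such modules exist by theorems of Hochster \cite{Ho}
and Andr\'e \cite{An}. It is Andr\'e's theorem, and not the present
argument, that removes the hypothesis that $R$ contain a field.

The proof in \cite{ABI} first constructs tensor products of complexes with
differential modules, and shows that they preserve quasi-isomorphisms in
either variable. It then applies an argument of Carlsson to a tower of
\v Cech complexes. A non-vanishing theorem, proved by d\'evissage through
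complexes with homology of finite length and through Koszul complexes,
completes the local case. A theorem on supports under base change gives the
global one. For perfect complexes, Avramov, Iyengar, and Neeman \cite{AIN}
later obtained stronger statements by a shorter argument in the derived
category. It uses local cohomology, duals, and tensor products of
complexes, and does not treat differential modules.

We keep from these works the plan of playing a nilpotence statement against
a non-vanishing one, but we carry it out with modules alone. Consider the
functor
\[
T(N)=\hh{N\otimes_RD}
\]
on $R$-modules. Each exact sequence $0\to N'\to N\to N''\to0$ has a
connecting map $T(N'')\to T(N')$. It is computed by lifting a cycle and
applying $\delta$, so it moves cycles one step down a flag. Thus, if $F$
has a flat flag of length $l$, then
\begin{center}
\emph{every composition of $l+1$ connecting maps is zero.}
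\end{center}

This fact is proved in Section~\ref{Flags} and then used three times. In
Section~\ref{Coefficients} we apply it to the syzygies of an arbitrary
module $N$ to get $I^{l+1}T(N)=0$, and to the syzygies of the residue field
of a local ring $(R,\fm)$ to get $T(M)\ne0$ whenever $\fm M\ne M$. In
Section~\ref{Class} we apply it to a regular sequence: one of length $d$ in
$I^{l+1}S$ produces $d$ consecutive \emph{surjective} connecting maps
ending in $T(M)$, whence $d\le l$. No result of \cite{ABI} is used, and
the relative case needs no separate argument.

\section{Differential flags}
\label{Flags}

Throughout the paper $R$ is a commutative noetherian ring and $\otimes$
stands for $\otimes_R$. The terminology is that of \cite{ABI}.

\begin{chunk}\textit{Differential modules.}
\label{modules}
A \emph{differential $R$-module} is a pair $(D,\delta)$, where $\delta$ is
an endomorphism of the $R$-module $D$ with $\delta^2=0$. Its
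\emph{homology} is $\hh D=\Ker(\delta)/\Image(\delta)$. Morphisms are
$R$-linear maps commuting with $\delta$, and a \emph{retract} is a direct
summand in the resulting category.

An exact sequence $0\to D'\to D\to D''\to0$ of differential modules
determines a natural exact sequence of $R$-modules
\[
\hh{D'}\lra\hh D\lra\hh{D''}\xra{\ \dd\ }\hh{D'}\lra\hh D\,.
\]
If $z\in D''$ is a cycle and $y\in D$ lifts it, then $\delta(y)$ lies in
$D'$ and $\dd[z]=[\delta(y)]$; see \cite[Ch.\ IV, \S1]{CE}.
\end{chunk}

\begin{chunk}\textit{Flags and class.}
\label{flags}
A \emph{flat flag of length $l\ge0$} in a differential module $F$ is a
chain of submodules $0=F^{-1}\subseteq F^0\subseteq\cdots\subseteq F^l=F$
such that $\delta(F^n)\subseteq F^{n-1}$ holds and $F^n/F^{n-1}$ is flat
for $n=0,\dots,l$. We write $\flclass RF$ for the infimum of the lengths of
such flags, and $\prclass RF$ for the infimum over those with projective
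factors. Clearly $\prclass RF\ge\flclass RF$.

Extensions of flat modules are flat, so the modules $F/F^n$ are flat for
$-1\le n\le l$. Hence every retract of $F$ is flat, and for each $R$-module
$N$ we may identify $N\otimes F^n$ with a submodule of $N\otimes F$.
\end{chunk}

\begin{chunk}\textit{Coefficients.}
\label{coefficients}
Let $F$ be a differential $R$-module with a flat flag of length $l$, and
$D$ a retract of $F$. For each $R$-module $N$ set
\[
T(N)=\hh{N\otimes D}\,,
\]
where the differentiation is $N\otimes\delta$. The functor $T$ is
$R$-linear, commutes with direct sums, and has $T(R)=\hh D$. If $N$ is a
module over a commutative $R$-algebra $S$, then so is $T(N)$, with
$x\in S$ acting by the map induced by $x\colon N\to N$.

As $D$ is flat, an exact sequence $0\to N'\to N\to N''\to0$ of $R$-modules
gives, by \ref{modules}, a natural exact sequence
\begin{equation}
\label{les}
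T(N')\lra T(N)\lra T(N'')\xra{\ \dd\ }T(N')\lra T(N)\,.
\end{equation}
We call $\dd$ its \emph{connecting map}.
\end{chunk}

\begin{lemma}
\label{nilpotence}
For any exact sequences of $R$-modules
$0\to N_{i+1}\to E_i\to N_i\to0$, where $i=0,\dots,l$, the composition of
their connecting maps
\[
T(N_0)\xra{\ \dd\ }T(N_1)\xra{\ \dd\ }\cdots\xra{\ \dd\ }T(N_{l+1})
\]
is equal to zero.
\end{lemma}

\begin{proof}
The composition for $D$ is a direct summand of the one for $F$, so we may
assume $D=F$. Let $z$ be a cycle in $N_i\otimes F^n$, with $0\le n\le l$,
and lift it to $y\in E_i\otimes F^n$. The element $\delta(y)$ lies in
$E_i\otimes F^{n-1}$ and maps to $\delta(z)=0$ in $N_i\otimes F^{n-1}$.
Thus $\dd[z]=[\delta(y)]$ is represented by a cycle in
$N_{i+1}\otimes F^{n-1}$. Starting from $N_0\otimes F^l=N_0\otimes F$,
after $l+1$ steps one arrives in $N_{l+1}\otimes F^{-1}=0$.
\end{proof}

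The lemma is an elementary instance of the principle known as the Ghost
Lemma, which goes back to Kelly \cite{Ke}. For versions dealing with
morphisms of complexes see \cite[Prop.\ 2.9]{ABI}, which is drawn from the
proof of \cite[Thm.\ 16]{Ca}, and \cite[\S2]{AIN}. It does not hold for
all flat differential modules:

\begin{example}
As in \cite[Ex.\ 2.5]{ABI}, take $R=\mathbb Z/(4)$, $k=R/(2)$, and
$D=(R,2)$. Then $\hh D=0$ and $\hh{k\otimes D}=k$, so the connecting map of
$0\to k\to R\to k\to0$ is an automorphism of $k$.
\end{example}

\section{Homology with coefficients}
\label{Coefficients}

We keep the notation and hypotheses of \ref{coefficients}, and set
$I=\Ann_R\hh D$. The two results of this section transfer properties of
$\hh D$ to the modules $T(N)$. Both come from applying
Lemma~\ref{nilpotence} to \emph{syzygy sequences} of a module $N$, that is,
to exact sequences
\[
0\lra N_{i+1}\lra P_i\lra N_i\lra0\quad\text{for}\quad i=0,\dots,l\,,
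\]
with $N_0=N$ and $P_i$ free. When $N$ is finitely generated we choose each
$P_i$ of finite rank.

\begin{lemma}
\label{annihilator}
Every $R$-module $N$ satisfies $I^{l+1}T(N)=0$.

If $N$ and $\hh D$ are finitely generated, then so is $T(N)$.
\end{lemma}

\begin{proof}
Choose syzygy sequences of $N$, and let $V_i\subseteq T(N_i)$ be the image
of $T(N)$ under the first $i$ connecting maps. Then $V_0=T(N)$, and
$V_{l+1}=0$ by Lemma~\ref{nilpotence}. By \eqref{les}, the kernel of the
surjection $V_i\to V_{i+1}$ is a subquotient of
$T(P_i)\cong P_i\otimes\hh D$. It is therefore annihilated by $I$, and is
finitely generated when $N$ and $\hh D$ are. Both assertions follow by
descending induction on $i$.
\end{proof}

The next statement is \cite[Thm.\ 3.5]{ABI} for flags of finite length,
which is the only case needed. In Step~\ref{step:module} we use an element
of $M\smallsetminus\fm M$ to compare $M$ with $k$; this device is borrowed
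from the proof of the Tensor Nilpotence Theorem in \cite{AIN}.

\begin{proposition}
\label{nonvanishing}
Assume that $(R,\fm,k)$ is local and that $\hh D$ is finitely generated and
non-zero. If $M$ is an $R$-module with $\fm M\ne M$, then $T(M)\ne0$.
\end{proposition}

\begin{proof}
We treat the residue field first.

\begin{step}
\label{step:field}
$T(k)\ne0$.
\end{step}

As $T(R)\ne0$, there is an ideal $\fa$ maximal with the property
$T(R/\fa)\ne0$. It is proper, and we claim $\fa=\fm$. If not, pick
$x\in\fm\smallsetminus\fa$ and form the exact sequence
\[
0\lra R/(\fa:x)\xra{\ x\ }R/\fa\lra R/(\fa+Rx)\lra0\,.
\]
By maximality $T(R/(\fa+Rx))=0$, so the first map induces an isomorphism
$T(R/(\fa:x))\cong T(R/\fa)$. By maximality again, $(\fa:x)=\fa$. Thus $x$
acts bijectively on $T(R/\fa)$. This module is non-zero, and is finitely
generated by Lemma~\ref{annihilator}, which contradicts Nakayama's Lemma.

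\begin{step}
\label{step:module}
$T(M)\ne0$.
\end{step}

Suppose $T(M)=0$. Fix $u\in M\smallsetminus\fm M$, and for each $R$-module
$N$ let
\[
\theta_N\colon T(N)\lra T(N\otimes M)
\]
be the map induced by $v\mapsto v\otimes u$. An exact sequence
$0\to N'\to P\to N\to0$ with $P$ free gives a commutative diagram with
exact rows
\[
\begin{CD}
0@>>>N'@>>>P@>>>N@>>>0\\
@.@VV{\alpha}V@VV{-\otimes u}V@VV{-\otimes u}V@.\\
0@>>>K@>>>P\otimes M@>>>N\otimes M@>>>0
\end{CD}
\]
where $K$ is the image of $N'\otimes M$ and $\alpha$ is the composition
$N'\to N'\otimes M\to K$. The connecting maps $\dd$ and $\dd'$ of the upper
and lower rows satisfy $\dd'\theta_N=T(\alpha)\dd$. The map $T(\alpha)$
factors through $\theta_{N'}$, and $\dd'$ is injective because
$T(P\otimes M)$ is a direct sum of copies of $T(M)=0$. So for $c\in T(N)$
one has
\begin{equation}
\label{persistence}
\theta_N(c)\ne0\implies\theta_{N'}(\dd c)\ne0\,.
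\end{equation}

The map $k\to k\otimes M$ defined by $u$ is an injection of $k$-vector
spaces. It splits, so $\theta_k$ is injective, and Step~\ref{step:field}
provides $c\in T(k)$ with $\theta_k(c)\ne0$. Applying \eqref{persistence}
in turn to syzygy sequences of $k$, we see that the image of $c$ under
$l+1$ connecting maps is non-zero. This contradicts Lemma~\ref{nilpotence}.
\end{proof}

\section{Class inequality}
\label{Class}

Here is the main result. We prove it after recalling its hypothesis and
comparing it with the statements in \cite{ABI}.

\begin{theorem}
\label{main}
Let $R\to S$ be a homomorphism of commutative noetherian rings, $F$ a
differential $R$-module, and $D$ a retract of $F$ with $\hh D$ finitely
generated. Set $I=\Ann_R\hh D$ and let $\fq$ be a minimal prime ideal over
$IS$.

If $S_\fq$ has a big Cohen-Macaulay module, then
\[
\flclass RF\ge\dim S_\fq\,.
\]
\end{theorem}

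\begin{chunk}\textit{Big Cohen-Macaulay modules.}
\label{bigCM}
Let $S$ be a noetherian local ring and $M$ an $S$-module, not necessarily
finitely generated. A sequence $x_1,\dots,x_d$ in $S$ is
\emph{$M$-regular} if $(x_1,\dots,x_d)M\ne M$ and each $x_i$ acts
injectively on $M/(x_1,\dots,x_{i-1})M$. In that case $x_1^t,\dots,x_d^t$
is $M$-regular for every $t\ge1$; see \cite[Thm.\ 16.1]{Ma}. One says that
$M$ is \emph{big Cohen-Macaulay} if some system of parameters of $S$ is
$M$-regular.

Every noetherian local ring has a big Cohen-Macaulay module. This is due to
Hochster \cite{Ho} for rings containing a field, and to Andr\'e \cite{An}
for the others. As $\dim S_\fq\ge\height(IS)$, the theorem therefore yields
the Class Inequality stated in the introduction. When $R$ contains a field
so does $S_\fq$, and Hochster's theorem suffices.
\end{chunk}

\begin{remark}
When $R=S$ is local and $\hh D$ has non-zero finite length, the theorem
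reads $\flclass RF\ge\dim R$; this is \cite[Thm.\ 3.1]{ABI}.

When $F$ is finitely generated so is $\hh D$, and one gets
$\prclass RF\ge\dim S_\fq$; this is \cite[Thm.\ 4.1]{ABI}. That result also
asserts the bound $\dim S_\fq-1$ with no hypothesis on $S_\fq$. To obtain
it without \cite{An}, argue as in \cite{ABI}: if $p$ is the residual
characteristic of $S_\fq$, then $S_\fq/pS_\fq$ contains a field and has
dimension at least $\dim S_\fq-1$, and the theorem applies to
$R\to S_\fq/pS_\fq$. Letting $S$ vary gives the bounds by the super height
of $I$ in \cite[Cor.\ 4.2]{ABI}.
\end{remark}

The proof ends with dimension shifting along a regular sequence, familiar
from computations of depth. In triangulated categories the corresponding
maps appear as ghost maps between Koszul objects; see Kekkou, Letz, and
Stephan \cite{KLS}.

\begin{proof}[Proof of Theorem \textup{\ref{main}}]
We may assume that $l=\flclass RF$ is finite. Let $\fp$ be the contraction
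of $\fq$ to $R$; it contains $I$. Flat flags, retracts, homology, and
annihilators of finitely generated modules all localize, so we may replace
$R$, $S$, $F$, $D$ with $R_\fp$, $S_\fq$, $F_\fp$, $D_\fp$. Now
$(R,\fm)\to(S,\fn)$ is a local homomorphism, $\hh D$ is non-zero, and $IS$
is $\fn$-primary. Define $T$ as in \ref{coefficients} and set $d=\dim S$.

Let $M$ be a big Cohen-Macaulay $S$-module and $x_1,\dots,x_d$ an
$M$-regular system of parameters. The ideal $(x_1,\dots,x_d)$ contains a
power of $\fn$, so $\fn M\ne M$, and hence $\fm M\ne M$.
Proposition~\ref{nonvanishing} gives $T(M)\ne0$.

Raising the $x_i$ to a power, we may assume that they lie in $I^{l+1}S$.
The modules $M_i=M/(x_1,\dots,x_i)M$ fit into exact sequences
\[
0\lra M_{i-1}\xra{\ x_i\ }M_{i-1}\lra M_i\lra0
\quad\text{for}\quad i=1,\dots,d\,.
\]
Lemma~\ref{annihilator} gives $x_iT(M_{i-1})=0$, so by \eqref{les} each of
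the connecting maps
\[
T(M_d)\xra{\ \dd\ }T(M_{d-1})\xra{\ \dd\ }\cdots\xra{\ \dd\ }T(M_0)=T(M)
\]
is surjective. Their composition is thus non-zero, and
Lemma~\ref{nilpotence} yields $d\le l$.
\end{proof}

\end{document}
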